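\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\mc}{\mathcal}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\la}{\lambda}
\newcommand{\br}{\langle\vartheta\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\HD}{HD}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[On the Weil--Petersson metric for Blaschke products]
{On the convexity and the K\"ahler property of the Weil--Petersson metric for Blaschke products}
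\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37F35, Secondary 30J10, 32G15}
\keywords{Weil--Petersson metric, Blaschke product, Hausdorff dimension, parabolic parameter}

\begin{abstract}
Let $\mc B_d$ be the space of Blaschke products of degree $d$ with an attracting fixed point, endowed with McMullen's Weil--Petersson metric. McMullen asked whether this metric is K\"ahler, convex and incomplete. Ivrii proved incompleteness for $d=2$.

We compute the asymptotics of the metric on $\mc B_2$ at every parabolic parameter $e^{2\pi ip/q}$ and in every direction. The limit is an explicit integral. Its dependence on $q$ disproves a conjecture of Ivrii. From its dependence on the direction we deduce that $\mc B_2$ is convex: any two points are joined by a shortest geodesic.

We also prove that the metric on $\mc B_d$ is not K\"ahler for any $d\ge3$.
\end{abstract}

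\maketitle

\section{Introduction}

For $d\ge2$ let $\mc B_d$ be the space of Blaschke products
$$f(z)=z\prod_{i=1}^{d-1}\frac{z+a_i}{1+\overline{a_i}z},\qquad a_i\in\D .$$
The coefficients of $\prod(z+a_i)$ are smooth coordinates on $\mc B_d$. The complex structure comes from the Bers embedding, which sends $f$ to its mating with $z^d$ (see \cite[Section 1.7]{I} and \cite{HLP}). Each $f\in\mc B_d$ is expanding on $\partial\D$ and preserves the normalized Lebesgue measure $m$.

Let a tangent vector $u$ at $f$ be represented by a path $f_t$, and let $\vp_t:\partial\D\to\partial\D$ conjugate $f$ to $f_t$, with $\vp_0=\mathrm{id}$. Put
$$\psi_u:=\frac{d}{dt}\Big|_{t=0}\log|f_t'(\vp_t)|,\qquad \chi:=\int\log|f'|\,dm .$$
The \emph{Weil--Petersson metric} is given by
$$\|u\|^2:=\frac{\Var(\psi_u)}{\chi},\quad\textrm{where}\quad
\Var(\psi)=\lim_{n\to\infty}\frac1n\int\Big(\sum_{k<n}\psi\circ f^k\Big)^2dm .$$
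Other normalizations in use differ from this one by constant factors. The metric was introduced by C.~McMullen, who proved in \cite{Mi}:\vspace{2mm}

\noindent\textbf{Theorem M.} \emph{If $J_t$ is the Julia set of the mating of $f$ and $f_t$, then}
$$\|u\|^2=4\,\frac{d^2}{dt^2}\Big|_{t=0}\HD(J_t).$$

For Fuchsian groups the same construction gives the classical Weil--Petersson metric, which is K\"ahler, incomplete and geodesically convex (see \cite{W}). In \cite{Mi} McMullen asked whether the metric on $\mc B_d$ has these three properties.

Incompleteness was established by O.~Ivrii for $d=2$. In this case the multiplier $a=f'(0)$ identifies $\mc B_2$ holomorphically with $\D$, and hence with the interior of the main cardioid. The metric is conformal and real-analytic. We denote it by $\omega$, and we use the same letter for its pull-back to the upper half-plane $\HH$ under $a=e^{2\pi i\tau}$. For coprime $p,q$ (the fraction $1/0$ is allowed) write
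$$h_{p/q}(\tau):=\frac{\im\tau}{|q\tau-p|^2},\qquad h(\tau):=\max_{p/q}h_{p/q}(\tau).$$
The horoballs $\{h_{p/q}>1\}$ are disjoint, and $h\ge\sqrt3/2$. Let $\rho=|d\tau|/\im\tau$ and $\rho_{1/4}:=\min(1,h^{-1/4})\,\rho$. The main results of \cite{I} are:\vspace{2mm}

\noindent\textbf{Theorem I.} (1) \emph{On $\{\im\tau<1\}$ the ratio $\omega/\rho_{1/4}$ is bounded above, and it is bounded away from $0$ where $h$ is large enough.}

(2) \emph{If $\tau\to p/q$ vertically, then $\omega/\rho_{1/4}$ tends to a constant $C_q>0$ which does not depend on $p$.}\vspace{2mm}

Ivrii conjectured that $C_q$ does not depend on $q$ either \cite[Conjecture 2]{I}. More recently Y.~M.~He, H.~Lee and I.~Park \cite{HLP} studied the complex structure of $\mc B_d$ and the Weil--Petersson distance in all degrees. To our knowledge, the other two parts of McMullen's question have remained open. We prove:

\begin{thm}\label{thm:main}
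\emph{(1)} Any two points of $\mc B_2$ are joined by a Weil--Petersson geodesic in $\mc B_2$ whose length is equal to their distance.

\emph{(2)} For every $d\ge3$ the Weil--Petersson metric on $\mc B_d$ is not K\"ahler.
\end{thm}

We do not know whether the geodesic in (1) is unique, nor whether (1) holds for $d\ge3$.

The difficulty in (1) is that a shortest path could pass through a parabolic parameter $e^{2\pi ip/q}$, which lies at finite distance. To exclude this we need the exact behavior of $\omega$ in all directions landing there. For $q\ge1$ and $\vt\in\R$ let $g_q:=(1-q^{-2})/3$ and
\begin{equation}\label{eq:Omega}
\Omega_q(\vt):=\frac{4\sqrt\pi}{15\sqrt{1+\vt^2}}\int_0^1
\frac{(1+x)(3x+5g_q)+\vt^2(3x^2-7x+5)}{(1+x)^2+\vt^2(1-x)^2}\,x\,dx .
\end{equation}

\begin{thm}\label{thm:direction}
Let $p$ and $q\ge1$ be coprime, and write $\tau-p/q=(\vt+i)\im\tau$. Then
$$\Big(\frac{\omega}{\rho_{1/4}}\Big)^2(\tau)-\Omega_q(\vt)\to0\quad\textrm{as}\quad h_{p/q}(\tau)\to\infty,$$
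uniformly in $\vt\in\R$.
\end{thm}

This covers every ray landing at $p/q$, as well as every tangential approach which enters all horoballs at $p/q$. Taking $\vt=0$ (see Lemma \ref{lem:Omega}) we obtain:

\begin{cor}
For every $q\ge1$
$$C_q^2=2\sqrt\pi\,\Big(\frac{2\log2-1}{5}+\frac{2(1-\log2)}{9}\Big(1-\frac1{q^2}\Big)\Big).$$
Thus $C_q$ is strictly increasing in $q$, and \cite[Conjecture 2]{I} is false.
\end{cor}

A universal constant does appear in the tangential limit, since $\Omega_q(\vt)\to\pi^{3/2}/15$ as $|\vt|\to\infty$.

The proof of Theorem \ref{thm:direction} follows the method by which L.~Jaksztas \cite{J}, developing \cite{HZ} and using \cite{BT}, computed the directional derivative of the Hausdorff dimension at $1/4$. One writes the derivative of the conjugacy as a series along the orbit, splits it into a principal part and a tail, and evaluates the principal part by replacing the map with a flow. The result is an integral which depends on the direction, and whose properties can be read from the integrand. For Blaschke products and the vertical direction, the limiting vector fields were found in \cite{I}.

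Theorem \ref{thm:main} (1) also requires the lower bound from Theorem I without the restriction on $h$ (cf. \cite[Conjecture 1]{I}). This bound is a tool here, and we include a proof in Section \ref{sec:der}. The idea of excluding a passage through the boundary by rescaling comes from Teichm\"uller theory, see \cite{DW} and \cite{W}. Theorem \ref{thm:main} (2) uses only the series for the derivative of the conjugacy, expanded at $z^d$.

Notation. We write $\br:=\sqrt{1+\vt^2}$, and $|x|_q$ for the distance from $x$ to $(2\pi/q)\Z$. The letters $K$, $c$ stand for positive constants which may change from line to line, and $A\asymp B$ means that $cB\le A\le KB$.

\section{Thermodynamic formalism}\label{sec:formalism}

In this section we express $\omega$ as the integral of a positive function (see Proposition \ref{prop:formula}).

\subsection{}
We identify $\partial\D$ with $\R/2\pi\Z$ by $z=e^{ix}$. Then $f\in\mc B_d$ becomes a map $F$ with $F'>1$. The transfer operator
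$$\mc L\psi(y):=\sum_{F(x)=y}\frac{\psi(x)}{F'(x)}$$
is the adjoint of $\psi\mapsto\psi\circ F$ in $L^2(m)$, and $\mc L1=1$.

A dot will denote the derivative at $t=0$. From $\vp_t\circ F=F_t\circ\vp_t$ we get $\dot\vp\circ F=\dot F+F'\dot\vp$. Iterating this equation, we obtain
\begin{equation}\label{eq:psi}
\dot\vp=-\sum_{n\ge0}\frac{\dot F\circ F^n}{(F^{n+1})'},\qquad
\psi_u=\frac{\dot F'+F''\dot\vp}{F'} .
\end{equation}

The next lemma is a standard property of normalized potentials.

\begin{lem}\label{lem:var}
We have $\mc L\psi_u=0$, hence $\int\psi_u\,dm=0$ and $\Var(\psi_u)=\int\psi_u^2\,dm$.
\end{lem}

\begin{proof}
Every $F_t$ preserves $m$, so $\sum_{F(x)=y}1/F_t'(\vp_t(x))=1$. Differentiation gives $\mc L\psi_u=0$. Therefore the functions $\psi_u\circ F^k$ are pairwise orthogonal.
\end{proof}

Let $J$ be the complex structure of $\mc B_d$, and let $\mc H$ be the Hilbert transform, $\mc Hz^n=-i\sgn(n)z^n$.

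\begin{lem}\label{lem:J}
We have $\psi_{Ju}=\mc H\psi_u$. In particular $\|Ju\|=\|u\|$.
\end{lem}

\begin{proof}
We use the following properties of matings (see \cite[Section 2]{Mi}, \cite[Section 1.7]{I}). The mating $R_{\tilde f}$ of $f$ (inside) with $\tilde f$ (outside), normalized so that $R_f=f$, depends antiholomorphically on $\tilde f$. So does the conjugacy $\Phi_{\tilde f}$ from $f|_{\overline\D}$ to $R_{\tilde f}$, which is conformal in $\D$. Interchanging $f$ and $\tilde f$ replaces the multiplier of each repelling cycle by its complex conjugate.

Let $v$ and $G_u$ be the derivatives of $\Phi_{\tilde f}$ and $\log R_{\tilde f}'(\Phi_{\tilde f})$ in the direction $u$. The function $G_u$ is H\"older on $\partial\D$, and it extends to $\D$ as the holomorphic function $v'\circ f-v'$, which vanishes at $0$. Since $G_{Ju}=-iG_u$, we get $\re G_{Ju}=\mc H\re G_u$. By the symmetry of the multipliers, $\psi_u$ and $2\re G_u$ have equal sums over every cycle. So their difference is a coboundary, by Liv\v sic's theorem.

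Because $f(0)=0$, the operator $\mc H$ commutes with composition with $f$, and hence with $\mc L$. Thus $\psi_{Ju}-\mc H\psi_u$ is an $L^2$ coboundary lying in $\ker\mc L$. Its variance is zero, and is also equal to the square of its $L^2$ norm.
\end{proof}

\subsection{}
From now until Section \ref{sec:kahler} we take $d=2$, and we write
$$a=re^{i\theta},\qquad r=e^{-\delta},\qquad 2\pi\tau=\theta+i\delta .$$
A rotation conjugates $f$ to $e^{i\theta}z(r-z)/(1-rz)$. So we can assume that
\begin{equation}\label{eq:F}
F(x)=x+\theta+b(x),\qquad b(x):=-2\arctan\Big(\kappa\cot\frac x2\Big),
\end{equation}
where $\kappa=(1-r)/(1+r)=\tanh(\delta/2)$. We have $F'=1+P$, where
$$P(x)=\frac{1-r^2}{(1-r)^2+4r\sin^2(x/2)} .$$
Since $F'=2(1-r\cos x)/|1-re^{ix}|^2$, Jensen's formula gives $\chi=\log(1+\sqrt{1-r^2})$.

Let us define continuous positive functions
$$T:=\sum_{n\ge0}\frac1{(F^n)'},\qquad
W(y):=1+\frac{r^2\sin^2(y/2)}{1-r^2},\qquad U(y):=\frac{T(\theta+y)}{W(y)} .$$
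Note that
\begin{equation}\label{eq:T}
T=1+\frac{T\circ F}{F'}\le 1+T\circ F .
\end{equation}

\begin{prop}\label{prop:formula}
We have $\int U\,dm=2$ and
\begin{equation}\label{eq:formula}
\Big(\frac\omega\rho\Big)^2=\frac{\delta^2r^2}{4(1-r^2)\chi}\int\cos^2\frac y2\;U(y)^2\,dm(y).
\end{equation}
The factor in front of the integral is asymptotic to $\sqrt\delta/(8\sqrt2)$ as $\delta\to0$.
\end{prop}

\begin{proof}
The equation $F(x)=\theta+y$ reads $z^2-r(1+e^{iy})z+e^{iy}=0$. Its solutions are $x_\pm(y)=y/2\pm\arccos(r\cos(y/2))$. We have $x_\pm'=1/F'(x_\pm)$, and differentiation gives
\begin{equation}\label{eq:x}
x_+'+x_-'=1,\qquad x_+'x_-'=\frac1{4W},\qquad
\frac{(x_\pm'')^2}{x_+'x_-'}=\frac{r^2\cos^2(y/2)}{4(1-r^2)W^2} .
\end{equation}
Thus $\mc L(1/F')(\theta+y)=1-1/(2W(y))$. Integrating the equality in (\ref{eq:T}), we obtain $\int U\,dm=2$.

For $u=\partial/\partial\theta$ we have $\dot F=1$. So (\ref{eq:psi}) leads to $\dot\vp=-T\circ F/F'$ and
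$$\psi_u(x_\pm(y))=\frac{x_\pm''(y)}{x_\pm'(y)}\,T(\theta+y).$$
Hence
$$\int\psi_u^2\,dm=\int\mc L(\psi_u^2)\,dm=\int\frac{(x_+'')^2}{x_+'x_-'}\,T(\theta+y)^2\,dm(y).$$
The $\rho$-length of $u$ is $1/\delta$, and both metrics are conformal. So (\ref{eq:formula}) follows from Lemma \ref{lem:var} and (\ref{eq:x}).
\end{proof}

In particular $\omega$ is positive on $\D\setminus\{0\}$. Letting $r\to0$, we also see that $\omega^2=|da|^2/(2\log2)$ at $a=0$.

\section{Technical facts concerning $\Gamma_\vt$ and $\Omega_q$}\label{sec:t}

The limiting shape of $T$ will be described by the function
$$\Gamma_\vt(u):=\int_0^1\frac{v^2\,dv}{v^2+(u-(1-v)\vt)^2},\qquad u\in\R .$$
The following three lemmas are elementary, and are proved in Appendix \ref{app}.

\begin{lem}\label{lem:Gamma}
If $u\neq\vt$ and $I(u)$ is the half-line which starts at $u$ and does not contain $\vt$, then
$$\Gamma_\vt(u)=|u-\vt|\int_{I(u)}\frac{ds}{(s-\vt)^2(1+s^2)} .$$
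Moreover $\Gamma_\vt(u)\le K\br/(\br^2+u^2)$ for all $u$, $\vt$, with an absolute constant $K$.
\end{lem}

\begin{lem}\label{lem:int}
For every $q\ge1$ and $\vt\in\R$
$$\int\frac{\cos^2(x/2)}{\sin^4(x/2)}\,\Gamma_\vt\Big(\cot\frac{qx}2\Big)^2dm(x)=\frac{q^3\br}{2\sqrt\pi}\,\Omega_q(\vt).$$
\end{lem}

\begin{lem}\label{lem:Omega}
The function $\Omega_q$ is smooth, even and positive, and
$$\Omega_q(0)=2\sqrt\pi\Big(\frac{2\log2-1}5+\frac{2(1-\log2)}3\,g_q\Big),\qquad
\lim_{|\vt|\to\infty}\Omega_q(\vt)=\frac{\pi^{3/2}}{15}.$$
The derivative of $\br\,\Omega_q(\vt)$ is positive for $\vt>0$.
\end{lem}

\section{Estimates of $(F^n)'$}\label{sec:der}

In this section $0<\delta\le1/2$, the angle $\theta$ is arbitrary, and all constants are absolute. Put
$$\ve:=2\pi\min_{p/q}|q\tau-p|=\sqrt{2\pi\delta/h}.$$
Then $\delta\le\ve\le3\sqrt\delta$. If $|\re w|\le\pi$ and $\im w\ge0$, then $|1-e^{iw}|\ge c\min(1,|w|)$. So there exists $c_0>0$ such that
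\begin{equation}\label{eq:c0}
|1-a^n|\ge c_0\ve\quad\textrm{for every }n\ge1 .
\end{equation}
Let $c_1:=\min(c_0/2,1/40)$.

As in \cite{Mii}, we estimate multipliers by means of the holomorphic fixed point formula \cite[Section 12]{Mil}: if no fixed point of a rational map has multiplier $1$, then $\sum1/(1-\la)=1$, where $\la$ runs over the multipliers of the fixed points. The fixed points $0$, $\infty$ of $f^k$ have multipliers $a^k$, $\overline a^k$. All the others lie on $\partial\D$ and have real multipliers greater than $1$. Therefore a cycle of $F$ with exact period $k$ and multiplier $\la$ satisfies
\begin{equation}\label{eq:index}
\frac k{\la-1}\le\frac{1-|a|^{2k}}{|1-a^k|^2}\le\frac2{|1-a^k|}.
\end{equation}
Now we extend this estimate to orbits which are almost closed.

\begin{lem}\label{lem:loop}
Let $x_0,\ldots,x_n$ be an orbit of $F$, and let $\Sigma:=\sum_{j<n}P(x_j)$. If $|x_n-x_0|_1\le c_1\ve$ and $\Sigma\le1/4$, then $\Sigma\ge c_0n\ve/16$.
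\end{lem}

\begin{proof}
We can assume that $n\ge1$. If $P(x)\le1$, then $\sin^2(x/2)\ge(1-r)/2\ge\delta/4$. Hence
\begin{equation}\label{eq:P}
P(\tilde x)\le2P(x)\quad\textrm{whenever }P(x)\le1\textrm{ and }|\tilde x-x|\le\sqrt\delta/4 .
\end{equation}

For $|s|\le c_1\ve/n$ let $x_j(s)$ be the orbit of $x_0$ under $F+s$, which is the map with parameter $ae^{is}$. Put $\Sigma(s):=\sum_{j<n}P(x_j(s))$. By the chain rule
$$j\le x_j'(s)\le je^{\Sigma(s)},\qquad j\le n .$$
As long as $\Sigma(s)$ stays below $1$, we have $|x_j(s)-x_j|\le ec_1\ve\le\sqrt\delta/4$, and then (\ref{eq:P}) gives $\Sigma(s)\le2\Sigma\le1/2$. By continuity $\Sigma(s)\le2\Sigma$ in the whole range of $s$.

Since $x_n'(s)\ge n$, there is $s$ in this range such that $x_n(s)=x_0$ modulo $2\pi$. Let $k$, which divides $n$, be the exact period of this cycle, and let $\la$ be its multiplier. Then $\log\la\le(k/n)\Sigma(s)$, so $\la-1\le4k\Sigma/n$. On the other hand $|1-a^ke^{iks}|\ge c_0\ve/2$ by (\ref{eq:c0}), so (\ref{eq:index}) gives $\la-1\ge c_0k\ve/4$. The statement follows.
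\end{proof}

\begin{prop}\label{prop:T}
We have $T\le K/\ve$.
\end{prop}

\begin{proof}
Divide the circle into $M=\lceil2\pi/(c_1\ve)\rceil$ equal arcs. Suppose that an orbit $x_0,\ldots,x_{2M}$ satisfies $\sum_{j<2M}P(x_j)\le1/4$.

We split $\{0,\ldots,2M\}$ into consecutive blocks $[i,j]$, where $j$ is the last index for which $x_j$ lies in the same arc as $x_i$. Different blocks use different arcs, so there are at most $M$ of them, and the sum of the numbers $j-i$ exceeds $M$. Lemma \ref{lem:loop}, applied to each block, gives
$$\sum_{j<2M}P(x_j)\ge\frac{c_0M\ve}{16}\ge\frac\pi4,$$
which is a contradiction. Thus $(F^{2M})'>5/4$ everywhere, and $T\le10M$.
\end{proof}

\begin{cor}\label{cor:lower}
We have $\omega\ge c\,h^{-1/4}\rho$ for $\delta\le1/2$.
\end{cor}

\begin{proof}
By Proposition \ref{prop:T}, $U(y)\le K_1\delta/(\ve\sin^2(y/2))$ for some $K_1$. Define $y_0\in(0,\pi)$ by $\tan(y_0/2)=K_1\delta/\ve$. The integral of $U$ over $y_0\le|y|\le\pi$ is at most $2/\pi$, so $\int_{|y|<y_0}U\,dm\ge1$ by Proposition \ref{prop:formula}. Since $\delta\le\ve$, the Cauchy--Schwarz inequality leads to
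$$\int\cos^2\frac y2\;U^2\,dm\ge\frac1{1+K_1^2}\cdot\frac\pi{y_0}\ge\frac{c\,\ve}\delta .$$
So (\ref{eq:formula}) gives $(\omega/\rho)^2\ge c\,\ve/\sqrt\delta\ge c\,h^{-1/2}$.
\end{proof}

\section{The functions $T$ and $T_0$}\label{sec:flow}

In this section and the next one we fix $p/q$ and assume that $h=h_{p/q}(\tau)$ is large. Write
$$\sigma:=q\theta-2\pi p=q\vt\delta,\qquad \ell:=\delta/\ve .$$
Then
\begin{equation}\label{eq:scales}
\ve=\sqrt{\sigma^2+q^2\delta^2},\qquad \ell=\frac1{q\br}\le\frac1q,\qquad
\frac\ve\ell=\frac\delta{\ell^2}=\frac{2\pi}h\to0 .
\end{equation}
We will use an auxiliary parameter $\nu\in(0,1/2)$. The constants $K$, $c$ depend only on $q$. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $h\to\infty$. They may depend on $q$ and $\nu$, but are uniform in all other variables, including $\vt$.

\subsection{}
First we compare $F^q$ with the time-one map of the vector field
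$$X(x):=\sigma-q\delta\cot\frac{qx}2 .$$
It increases from $-\infty$ to $+\infty$ between consecutive poles, and
\begin{equation}\label{eq:X'}
X'(x)=\frac{q^2\delta}{2\sin^2(qx/2)}=\frac{q^2\delta^2+(\sigma-X(x))^2}{2\delta}\asymp\frac\delta{|x|_q^2}.
\end{equation}
If $|x|_q\ge\nu\ell/2$, then $X(x)=O(\ve)$ and $X'(x)=o(1)$. By (\ref{eq:F}), the map
$$G(x):=x+\sigma+\sum_{j<q}b(F^j(x))$$
is equal to $F^q$ modulo $2\pi$.

\begin{lem}\label{lem:flow}
If $|x|_q\ge\nu\ell/2$, then $F^j(x)=x+2\pi jp/q+O(\ve)$ for $0\le j\le q$, and
$$G(x)-x=X(x)+O(\ve X'(x)),\qquad \log G'(x)=(1+o(1))X'(x).$$
\end{lem}

\begin{proof}
Let $\xi_j:=x+2\pi jp/q$, so $|\xi_j|_1\ge|x|_q$. We have $|b(\xi)|\le2\delta/|\xi|_1$, whereas $\delta/\ell=\ve=o(\ell)$. The first statement follows by induction on $j$.

Next, $b(\xi)=-\delta\cot(\xi/2)+O(\delta^3/|\xi|_1^3)$. Hence
$$b(F^j(x))=-\delta\cot\frac{\xi_j}2+O\Big(\frac{\ve\delta}{|x|_q^2}\Big),\qquad
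P(F^j(x))=\frac{(1+o(1))\,\delta}{2\sin^2(\xi_j/2)} .$$
We sum over $j<q$, using the identity $\sum_{j<q}\cot(\xi_j/2)=q\cot(qx/2)$ and its derivative.
\end{proof}

\subsection{}
Near the poles of $X$ this approximation fails. There we estimate $T$ by a maximum principle.

\begin{lem}\label{lem:U}
If $h$ is large enough, then $U\le K/\ell$.
\end{lem}

\begin{proof}
Let $U$ attain its maximum $M$ at $y\in[-\pi,\pi]$, and let $c_2\in(0,1)$ be a small constant depending on $q$. If $|y|\ge c_2\ell$, then $W(y)\ge c\,\ell^2/\delta$, and Proposition \ref{prop:T} gives $M\le K/\ell$.

Assume that $|y|<c_2\ell$. By induction, $F^{j-1}(\theta+y)=y+2\pi jp/q+O(\ve)$ for $1\le j\le q$, because for $j<q$ these points are at distance at least $\pi/q$ from $2\pi\Z$, where $b=O(\delta)$. So $F^{q-1}(\theta+y)$ has a representative $x$ with $|x-y|\le K\ve$. Thus $|x^2-y^2|\le(Kc_2+o(1))\delta$, where $K$ does not depend on $c_2$.

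Write $F(x)=\theta+\tilde y$. From (\ref{eq:x}) we get the exact formula
$$\frac{W(\tilde y)}{F'(x)}=\frac14+\frac1{4P(x)}=\frac{1+\kappa}4+\frac{r\sin^2(x/2)}{1-r^2}.$$
Since $|\sin^2(x/2)-\sin^2(y/2)|\le|x^2-y^2|/4$ and $1-r^2\ge\delta$, we obtain
$$W(y)-\frac{W(\tilde y)}{F'(x)}\ge\frac12-\frac{|x^2-y^2|}{4\delta}-\frac{y^2}4\ge\frac14,$$
provided $c_2$ is small and $h$ is large. Now (\ref{eq:T}) leads to
$$MW(y)=T(\theta+y)\le q+\frac{T(\theta+\tilde y)}{F'(x)}\le q+M\Big(W(y)-\frac14\Big).$$
Therefore $M\le4q\le4/\ell$.
\end{proof}

\begin{cor}\label{cor:tail}
If $h$ is large enough (depending on $\nu$) and $\nu\ell/2\le|x|_q\le\nu\ell$, then $T(x)\le K\nu^2/\ve$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:flow} there is $j<q$ such that $F^j(x)=\theta+y$ with $|y|_1\le2\nu\ell$. So (\ref{eq:T}) and Lemma \ref{lem:U} give
$$T(x)\le q+\frac K\ell\Big(1+\frac{\nu^2\ell^2}\delta\Big)=\frac{K\nu^2+o(1)}\ve .\qedhere$$
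\end{proof}

\subsection{}
Now we define the counterpart of $T$ for the flow:
$$T_0(x):=\frac2{q\delta}\,\Gamma_\vt\Big(\cot\frac{qx}2\Big).$$
If $X(x)\ne0$, let $e(x)$ be the pole at which the forward trajectory of $x$ ends. Lemma \ref{lem:Gamma}, the substitution $s=\cot(q\xi/2)$ and (\ref{eq:scales}) give
\begin{equation}\label{eq:T0}
T_0(x)=qX(x)\int_x^{e(x)}\frac{d\xi}{X(\xi)^2},\qquad
T_0(x)\le\frac K\ve\min\Big(1,\frac{|x|_q^2}{\ell^2}\Big).
\end{equation}
Let
$$E_\nu:=\{x:\ |x|_q\ge\nu\ell,\ |X(x)|\ge\nu\ve\}.$$
If $|X(x)|<\ve/2$, then $X'(x)\ge\ve^2/(8\delta)$ by (\ref{eq:X'}). Hence
\begin{equation}\label{eq:E}
1-m(E_\nu)\le K\nu\ell .
\end{equation}

\begin{prop}\label{prop:T0}
If $h$ is large enough (depending on $\nu$), then $|T-T_0|\le K\nu^2/\ve$ on $E_\nu$.
\end{prop}

\begin{proof}
Let $x\in E_\nu$. We assume that $X(x)>0$, the other case being symmetric.

{\em Step 1.} For every $\xi\in E_\nu$, Lemma \ref{lem:flow} gives $G(\xi)-\xi=(1+o(1))X(\xi)=o(\ell)$. So $X'$, and then also $X$, varies by a factor $1+o(1)$ between $\xi$ and $G(\xi)$. Moreover
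\begin{equation}\label{eq:step}
\log\frac{X(G(\xi))}{X(\xi)}=(1+o(1))X'(\xi)=(1+o(1))\log G'(\xi).
\end{equation}

Thus the points $x_n:=G^n(x)$ increase and remain in $E_\nu$ until the first time $N$ at which $e(x)-x_N<\nu\ell$. At that time $e(x)-x_N\ge\nu\ell/2$. For $n\le N$ we have $1\le X(x_n)/X(x)=O(1)$. All terms in (\ref{eq:step}) are positive, so summing them along the orbit we get
$$(G^n)'(x)=(1+o(1))\frac{X(x_n)}{X(x)},\qquad n\le N .$$

{\em Step 2.} For $n<N$ and $0\le j<q$ we have $(F^{qn+j})'(x)=(1+o(1))(G^n)'(x)$. So the principal part of $T(x)$ is
\begin{align*}
\sum_{k<qN}\frac1{(F^k)'(x)}&=(1+o(1))\,qX(x)\sum_{n<N}\frac{x_{n+1}-x_n}{X(x_n)^2}\\
&=(1+o(1))\,qX(x)\int_x^{x_N}\frac{d\xi}{X(\xi)^2}.
\end{align*}
By (\ref{eq:T0}), omitting the factor $1+o(1)$ causes an error $o(1/\ve)$.

The tail of the series $T(x)$ is at most $T(x_N)$. The remaining part of the integral $T_0(x)$ is at most $T_0(x_N)$, because $X(x)\le X(x_N)$. Both are bounded by $K\nu^2/\ve$, according to Corollary \ref{cor:tail} and (\ref{eq:T0}).
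\end{proof}

\section{Integral of $U^2$ and proof of Theorem \ref{thm:direction}}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:direction}}]
Since $h^{1/2}=\sqrt{2\pi\delta}/\ve$, Proposition \ref{prop:formula} gives
\begin{equation}\label{eq:ratio}
\Big(\frac\omega{\rho_{1/4}}\Big)^2=(1+o(1))\frac{\sqrt\pi}8\,\ell\int\cos^2\frac y2\;U(y)^2\,dm(y).
\end{equation}

{\em Step 1.} Put $x:=y+\vt\delta$. Then $\theta+y=x+2\pi p/q$ and $|x-y|\le\ve$. Let
$$U_0(x):=\frac{2\delta\,T_0(x)}{\sin^2(x/2)}=\frac{4\,\Gamma_\vt(\cot(qx/2))}{q\sin^2(x/2)} .$$
By Lemma \ref{lem:U} and (\ref{eq:T0}), both $U$ and $U_0$ are bounded by $K/\ell$.

If $x\in E_\nu$, then (\ref{eq:scales}) shows that $W(y)=(1+o(1))\sin^2(x/2)/(2\delta)$. The set $E_\nu$ and the function $T_0$ are $2\pi/q$-periodic. So Proposition \ref{prop:T0} and (\ref{eq:T0}) give, for large $h$,
$$|U(y)-U_0(x)|\le\frac{K\nu^2\ell}{\sin^2(x/2)},\qquad x\in E_\nu .$$
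We integrate this over $E_\nu\subset\{|x|_1\ge\nu\ell\}$, and use (\ref{eq:E}) on the complement. We get $\int|U(y)-U_0(x)|\,dm\le K\nu$, and therefore
$$\ell\int|U(y)^2-U_0(x)^2|\,dm\le K\nu .$$

{\em Step 2.} We have $\ell\int U^2dm\le K\int U\,dm=2K$. So we can replace $\cos^2(y/2)$ by $\cos^2(x/2)$ in (\ref{eq:ratio}), with an error $O(\ve)$. Since $\nu$ is arbitrary and $K$ does not depend on it, Step 1 and Lemma \ref{lem:int} lead to
$$\ell\int\cos^2\frac y2\;U^2\,dm=\ell\cdot\frac{16}{q^2}\cdot\frac{q^3\br}{2\sqrt\pi}\,\Omega_q(\vt)+o(1)
=\frac8{\sqrt\pi}\,\Omega_q(\vt)+o(1).$$
The function $\Omega_q$ is bounded, so the theorem follows from (\ref{eq:ratio}).
\end{proof}

\section{Geodesics and proof of Theorem \ref{thm:main} (1)}\label{sec:geo}

Unless stated otherwise, length and distance refer to $\omega$.

\subsection{}
We begin with consequences of Corollary \ref{cor:lower}.

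\begin{lem}\label{lem:paths}
There exists $c_3>0$ such that for every path $\gamma$ in $\{\delta\le1/2\}\subset\HH$ the following holds.
\begin{enumerate}
\item If $\gamma$ is shorter than $c_3$, then its hyperbolic length is at most $1$, or it lies in one of the horoballs $\{h_{p/q}>1\}$.
\item If $\gamma$ has finite length and $\delta\to0$ along $\gamma$, then $h_{p/q}\to\infty$ along $\gamma$ for some rational $p/q$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $\log h$ is $1$-Lipschitz for $\rho$. So $h^{-1/4}$ is Lipschitz along $\gamma$ with respect to $\omega$, by Corollary \ref{cor:lower}.

If $\gamma$ is short and $h\le1$ at one of its points, then $h^{-1/4}\ge1/2$ and $\omega\ge c\rho$ along $\gamma$. Otherwise $h>1$ along $\gamma$, and the horoballs are disjoint. This proves (1).

In (2) the function $h^{-1/4}$ has a limit along $\gamma$. If the limit were positive, then $\gamma$ would have finite hyperbolic length, which is impossible. So $h\to\infty$, and $\gamma$ ends in a single horoball.
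\end{proof}

\subsection{}
Fix $p/q$ with $q\ge1$, and introduce the coordinate
$$w:=-\frac1{q(q\tau-p)} .$$
It differs from an element of $SL_2(\Z)$ by a real translation. We have $\im w=h_{p/q}$ and $\re w=-\vt\im w$. We call $\im w$ the \emph{height}. Consider on $\HH$ the model metric
$$\omega_0:=\Omega_q\Big(\frac{\re w}{\im w}\Big)^{1/2}\frac{|dw|}{(\im w)^{5/4}} .$$
The map $w\mapsto\la w$ multiplies $\omega_0$-lengths by $\la^{-1/4}$. Theorem \ref{thm:direction} and Lemma \ref{lem:Omega} show that
\begin{equation}\label{eq:model}
\omega_0\asymp\frac{|dw|}{(\im w)^{5/4}},\qquad \frac\omega{\omega_0}\to1\ \textrm{ uniformly as }\im w\to\infty .
\end{equation}
For large $Y_0$ the horoball $V:=\{\im w\ge Y_0\}$ projects injectively to $\D$, and $\omega\asymp\omega_0$ on $V$. We regard $V$ as a subset of $\D$.

A \emph{path to the cusp} is a path which ends in $V$, with height tending to infinity. For $a\in\D$ let $D(a)$ be the infimum of the lengths of such paths starting at $a$. We define $D_0$ and $\dist_0$ on $\HH$ in the same way, using $\omega_0$. The functions $D$ and $D_0$ are $1$-Lipschitz for the respective metrics. By (\ref{eq:model}), $(\im w)^{-1/4}$ is Lipschitz along paths, and the vertical ray from $w$ has length at most $K(\im w)^{-1/4}$. Hence
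\begin{equation}\label{eq:D}
D(w)\asymp(\im w)^{-1/4}\ \textrm{ on }V,\qquad D_0(w)\asymp(\im w)^{-1/4}\ \textrm{ on }\HH .
\end{equation}

\begin{lem}\label{lem:double}
Let $\im w=\la$ be large, and let $\gamma$ be a path from $w$ to the cusp of length at most $D(w)+\la^{-1/4}$. Then $\gamma$ stays above the height $\la/K$, and its part before the first visit to the height $2\la$ has Euclidean length at most $K\la$. The same holds for $\omega_0$, $D_0$ and every $\la>0$.
\end{lem}

\begin{proof}
The length of $\gamma$ is at most $K\la^{-1/4}$, so $(\im w)^{-1/4}\le K\la^{-1/4}$ along $\gamma$. Below the height $2\la$ the metric is at least $c\la^{-5/4}|dw|$.
\end{proof}

We will use the following step of the usual proof of the Hopf--Rinow theorem. Let $\Phi\ge0$ be a $1$-Lipschitz function on a Riemannian surface. Suppose that at each point $x$ with $\Phi(x)>0$, the minimum of $\Phi$ over the circle of radius $s$ about $x$ is $\Phi(x)-s$ for all small $s$. Then from each point $x$ there starts a unit speed geodesic $\gamma$ such that
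\begin{equation}\label{eq:HR}
\Phi(\gamma(t))=\Phi(x)-t
\end{equation}
for all $t\le\Phi(x)$ for which the geodesic exists. This applies to the distance from a fixed point, and to $D_0$.

The next lemma is the place where the shape of $\Omega_q$ is needed.

\begin{lem}\label{lem:model}
For all $w_1,w_2\in\HH$ we have $\dist_0(w_1,w_2)<D_0(w_1)+D_0(w_2)$.
\end{lem}

\begin{proof}
{\em Step 1.} Let $\gamma$ be a maximal $\omega_0$-geodesic satisfying (\ref{eq:HR}) for $\Phi=D_0$. Since $D_0>0$, its length is at most $D_0(\gamma(0))$, so it leaves every compact subset of $\HH$. The function $(\im w)^{-1/4}$ has a limit along $\gamma$. A positive limit would force $\gamma$ to converge in $\HH$. So $\gamma$ is a shortest path to the cusp from each of its points. Applying Lemma \ref{lem:double} at the first visits to the heights $2^k\im\gamma(0)$, we see that $\re w/\im w$ is bounded along $\gamma$.

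{\em Step 2.} We claim that $\re w/\im w\to0$ along $\gamma$. Write $w=e^u(\sin s+i\cos s)$, where $|s|<\pi/2$. Then $\omega_0=e^\phi\sqrt{du^2+ds^2}$, where $\phi=-u/4+\Lambda(s)$ and
$$\Lambda(s)=\frac12\log\big(\br\,\Omega_q(\vt)\big)+\frac34\log\br,\qquad \vt=-\tan s .$$
Lemma \ref{lem:Omega} gives $s\Lambda'(s)>0$ for $s\ne0$.

Parametrize $\gamma$ by the Euclidean arc length $t\in[0,\infty)$ in the $(u,s)$-plane, and put $\mu:=e^\phi\,ds/dt$. The geodesic equation gives $d\mu/dt=e^\phi\Lambda'(s)$. By Step 1, $s$ stays in a compact subset of $(-\pi/2,\pi/2)$ and $u\to\infty$. Thus $\mu\to0$, and $d\phi/dt$ is bounded. Since
$$\frac d{dt}(s\mu)=e^\phi\Big(\Big(\frac{ds}{dt}\Big)^2+s\Lambda'(s)\Big)\ge0,$$
we have $s\mu\le0$ for all $t$. So $|s|$ does not increase. Suppose that $s$ has a non-zero limit, say a positive one. Then $\Lambda'(s)\ge c$ along $\gamma$, and
$$-\mu(t)=\int_t^\infty e^\phi\Lambda'(s)\ge c\int_t^\infty e^\phi\ge c\,e^{\phi(t)} .$$
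Hence $ds/dt\le-c$ for all $t$, which is impossible. The claim follows.

{\em Step 3.} Take such geodesics from $w_1$ and $w_2$, and let $\zeta_1$, $\zeta_2$ be points on them at height $\la$. By Step 2 we have $|\zeta_1-\zeta_2|=o(\la)$ as $\la\to\infty$, so $\dist_0(\zeta_1,\zeta_2)=o(\la^{-1/4})$. Using (\ref{eq:HR}) and (\ref{eq:D}), we obtain
$$\dist_0(w_1,w_2)\le D_0(w_1)+D_0(w_2)-c\la^{-1/4}+o(\la^{-1/4}).\qedhere$$
\end{proof}

\subsection{}
Now we transfer this inequality to $\omega$.

\begin{lem}\label{lem:slope}
Let $a\in\D$, let $Y_1$ be large enough, and put $\la_k:=2^kY_1$. There exist points $w_k\in V$ such that $\im w_k=\la_k$, the sequence $w_k/\la_k$ is bounded, and
$$\dist(a,w_k)+D(w_k)=D(a).$$
\end{lem}

\begin{proof}
Let $\delta_a:=\min(1/2,-\log|a|)$. We assume that $Y_1>2\pi/\delta_a$, so that $\delta<\delta_a$ at all heights $\ge Y_1$. The constants below may depend on $a$ and $Y_1$. Fix $k$ and $0<\eta\le\la_k^{-1/4}$. Take a path $\gamma$ from $a$ to the cusp of length at most $D(a)+\eta$, and let $\zeta_j$ be its first point in $V$ at height $\la_j$.

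First we estimate $\zeta_0$. Consider the part of $\gamma$ between $\zeta_0$ and the last earlier point at which $\delta=\delta_a$. Lift it to $\HH$ so that it ends at $\zeta_0$. The lift stays below the height $Y_1$, and at its initial point $|w|\le1/\im\tau=2\pi/\delta_a$. We cut it into a bounded number of pieces shorter than $c_3$, and we apply Lemma \ref{lem:paths} (1). A piece of hyperbolic length at most $1$ has Euclidean length at most $Y_1$ in the $w$-plane. A piece in $\{1<\im w\le Y_1\}$ has bounded Euclidean length by Corollary \ref{cor:lower}. Every other horoball has Euclidean diameter at most $1$. Therefore $|\zeta_0|\le K$.

The part of $\gamma$ after $\zeta_j$ has length at most $D(\zeta_j)+\eta$. So Lemma \ref{lem:double} gives $|\zeta_{j+1}-\zeta_j|\le K\la_j$ for $j<k$. Thus $|\zeta_k|\le K\la_k$, where $K$ does not depend on $k$ and $\eta$. Moreover
$$D(a)\le\dist(a,\zeta_k)+D(\zeta_k)\le D(a)+\eta .$$
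We take for $w_k$ a limit point of $\zeta_k$ as $\eta\to0$.
\end{proof}

\begin{prop}\label{prop:strict}
For all $a_1,a_2\in\D$ we have $\dist(a_1,a_2)<D(a_1)+D(a_2)$.
\end{prop}

\begin{proof}
Let $w_{1,k}$, $w_{2,k}$ be given by Lemma \ref{lem:slope}, with a common $Y_1$. Passing to a subsequence, we can assume that $w_{i,k}/\la_k\to w_i\in\HH$.

Rescaling a path from $w_1$ to $w_2$ and using (\ref{eq:model}), we get
$$\limsup_{k\to\infty}\la_k^{1/4}\dist(w_{1,k},w_{2,k})\le\dist_0(w_1,w_2).$$
By Lemma \ref{lem:double}, almost shortest paths from $w_{i,k}$ to the cusp stay above the height $\la_k/K$. So (\ref{eq:model}) also gives
$$\liminf_{k\to\infty}\la_k^{1/4}D(w_{i,k})\ge\lim_{k\to\infty}D_0(w_{i,k}/\la_k)=D_0(w_i).$$
We conclude from Lemma \ref{lem:model} that $\dist(w_{1,k},w_{2,k})<D(w_{1,k})+D(w_{2,k})$ for some $k$. The statement follows after adding $\dist(a_1,w_{1,k})+\dist(a_2,w_{2,k})$ to both sides.
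\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main} (1)}]
Let $L:=\dist(a_1,a_2)$. Let $\gamma$ be a maximal geodesic from $a_1$ which satisfies (\ref{eq:HR}) for $\Phi=\dist(\cdot,a_2)$. If $\gamma(L)$ is defined, then $\gamma(L)=a_2$ and we are done.

Otherwise $\gamma$ leaves every compact subset of $\D$ as $t\to t_*$, where $t_*\le L$. By Lemma \ref{lem:paths} (2), it is a path to the cusp for some $p/q$. For the corresponding function $D$ we have $D(a_1)\le t_*$ and
$$D(a_2)\le\dist(a_2,\gamma(t))+D(\gamma(t))\le(L-t)+(t_*-t).$$
Letting $t\to t_*$, we get $D(a_1)+D(a_2)\le L$, contrary to Proposition \ref{prop:strict}.
\end{proof}

\section{Expansion at $z^d$ and proof of Theorem \ref{thm:main} (2)}\label{sec:kahler}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main} (2)}]
{\em Step 1.} For functions on $\partial\D$ put
$$S(\psi_1,\psi_2):=\sum_{n\in\Z}\sgn(n)\,\widehat{\psi_1}(n)\,\widehat{\psi_2}(-n).$$
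We extend $u\mapsto\psi_u$ linearly to complexified tangent vectors, and we define a $2$-form by $\mc S(u,v):=S(\psi_u,\psi_v)$. By Lemmas \ref{lem:var} and \ref{lem:J}, the fundamental form of the metric is
$$\langle Ju,v\rangle=\frac1\chi\int\mc H\psi_u\cdot\psi_v\,dm=-\frac i\chi\,\mc S(u,v).$$
By Jensen's inequality $\chi$ is maximal at $z^d$, so its differential vanishes there. Thus it is enough to show that the exterior derivative $\mathrm d\mc S$ is not zero at $z^d$.

Let $k:=d-1\ge2$. We restrict $\mc S$ to the family
$$f(z)=z^d\,\frac{1+\overline\alpha z^{-1}+\overline\beta z^{-k}}{1+\alpha z+\beta z^k},$$
where $\alpha$, $\beta$ are small complex numbers. We use them only as smooth coordinates. Denote by $\psi_\alpha$, $\psi_\beta$, $\psi_{\overline\alpha}$ the functions associated with the commuting vector fields $\partial_\alpha$, $\partial_\beta$, $\partial_{\overline\alpha}$. Then
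\begin{equation}\label{eq:dS}
\mathrm d\mc S(\partial_\alpha,\partial_\beta,\partial_{\overline\alpha})
=\partial_\alpha S(\psi_\beta,\psi_{\overline\alpha})-\partial_\beta S(\psi_\alpha,\psi_{\overline\alpha})
+\partial_{\overline\alpha}S(\psi_\alpha,\psi_\beta).
\end{equation}

{\em Step 2.} Let $z=e^{ix}$ and $Q:=1+\alpha z+\beta z^k$. We have $F(x)=d\cdot x+i\log Q-i\log\overline Q$. Up to terms of second order in $\alpha$, $\beta$,
$$F'=d-2\re(\alpha z+k\beta z^k),\qquad F''=2\im(\alpha z+k^2\beta z^k).$$
For our three vector fields $\dot F$ is equal to $iz/Q$, $iz^k/Q$ and $-iz^{-1}/\overline Q$ respectively. So, by (\ref{eq:psi}), at $\alpha=\beta=0$ the function $\dot\vp$ is equal to $-iA_1$, $-iA_k$ and $i\overline{A_1}$, where
$$A_j:=\sum_{n\ge0}d^{-n-1}z^{jd^n},$$
whereas
$$\psi_\alpha=-\frac zd,\qquad \psi_\beta=-\frac{kz^k}d,\qquad \psi_{\overline\alpha}=-\frac{z^{-1}}d .$$

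In (\ref{eq:psi}) the function $\dot\vp$ depends continuously on the parameters in the uniform norm, and it is multiplied by $F''$, which vanishes at $\alpha=\beta=0$. Hence the functions $\psi$ are differentiable at this point in the uniform norm, and only the above values of $\dot\vp$ enter their derivatives. We see that:
\begin{enumerate}
\item $\partial_\alpha\psi_\beta$ and $\partial_\beta\psi_\alpha$ contain only powers $z^n$ with $n\ge d$,
\item $\partial_{\overline\alpha}\psi_\alpha$ and $\partial_{\overline\alpha}\psi_\beta$ contain only powers $z^n$ with $n\ge0$,
\item $\partial_\alpha\psi_{\overline\alpha}=-d^{-2}+z\overline{A_1}/d$ and
$\partial_\beta\psi_{\overline\alpha}=-kz^{k-1}/d^2+k^2z^k\overline{A_1}/d$.
\end{enumerate}

{\em Step 3.} The derivatives in (1) and (2) contribute nothing to (\ref{eq:dS}). The coefficient of $z^{-k}$ in $\partial_\alpha\psi_{\overline\alpha}$ is $d^{-3}$, and the coefficient of $z^{-1}$ in $\partial_\beta\psi_{\overline\alpha}$ is $k^2d^{-3}$. Therefore, at $z^d$,
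$$\mathrm d\mc S(\partial_\alpha,\partial_\beta,\partial_{\overline\alpha})=-\frac k{d^4}+\frac{k^2}{d^4}=\frac{(d-1)(d-2)}{d^4}\ne0 .\qedhere$$
\end{proof}

\appendix
\section{}\label{app}

Here we prove the lemmas stated in Section \ref{sec:t}.

\begin{proof}[\textbf{Proof of Lemma \ref{lem:Gamma}}]
If $s=\vt+(u-\vt)/v$, then $\Gamma_\vt(u)=\int_0^1(1+s^2)^{-1}dv\le1$. Taking $s$ as the variable of integration, we get the first statement.

If $|u|\ge|\vt|$, then $|s|\ge|u|$, so $\Gamma_\vt(u)\le1/(1+u^2)\le2/(\br^2+u^2)$. If $|u|<|\vt|$, then it is enough to show that $\Gamma_\vt(u)\le K/|\vt|$ for $|\vt|\ge1$. The range $|s|\ge|\vt|/2$ contributes at most $4/\vt^2$. In the remaining range $|u-\vt|/(s-\vt)^2\le1/|s-\vt|\le2/|\vt|$, so it contributes at most $2\pi/|\vt|$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:int}}]
{\em Step 1.} We have $\sum_{j<q}\csc^2(s+\pi j/q)=q^2\csc^2qs$ and $6\cot^2\csc^2=(\csc^2)''-2\csc^2$. Hence
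$$\sum_{j<q}(\cot^2\csc^2)\Big(s+\frac{\pi j}q\Big)=q^4(\cot^2qs+g_q)\csc^2qs .$$
So, after the substitution $u=\cot(qx/2)$, the integral in the lemma becomes
$$\frac{q^3}\pi\,\mc I,\quad\textrm{where}\quad \mc I:=\int_\R(u^2+g_q)\Gamma_\vt(u)^2du .$$

{\em Step 2.} Let $z_v:=(1-v)\vt+iv$. Then
$$\Gamma_\vt(u)=\int_0^1v\im\frac1{u-z_v}\,dv,\qquad u\,\Gamma_\vt(u)=\int_0^1v\im\frac{z_v}{u-z_v}\,dv .$$
For $z,\zeta\in\HH$ and complex $A$, $B$, the residue theorem gives
$$\int_\R\im\frac A{u-z}\,\im\frac B{u-\zeta}\,du=-\pi\im\frac{A\overline B}{z-\overline\zeta}.$$
Therefore
\begin{align*}
\mc I&=-\pi\int_0^1\!\!\int_0^1vt\,\im\frac{z_v\overline{z_t}+g_q}{z_v-\overline{z_t}}\,dv\,dt\\
&=\pi\int_0^1\!\!\int_0^1vt\,\frac{\vt^2(v-t)^2+(v+t)\big(g_q+vt+\vt^2(1-v)(1-t)\big)}{(v+t)^2+\vt^2(v-t)^2}\,dv\,dt .
\end{align*}
By symmetry this is twice the integral over $t<v$. We put $t=xv$ and integrate with respect to $v$:
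$$\mc I=2\pi\int_0^1\frac{\frac14\vt^2(1-x)^2+(1+x)\big(\frac13g_q+\frac15x+\vt^2(\frac1{12}-\frac1{20}x)\big)}{(1+x)^2+\vt^2(1-x)^2}\,x\,dx .$$
The numerator is $1/15$ of the numerator in (\ref{eq:Omega}). Thus $\mc I=\frac12\sqrt\pi\,\br\,\Omega_q(\vt)$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:Omega}}]
For $x\in[0,1]$ we have
$$3x^2-7x+5=3(1-x)^2+(2-x)>3(1-x)^2,\qquad 3(1+x)>3x+5g_q .$$
So $\Omega_q$ is positive, and it is clearly smooth and even. The derivative of the integrand in (\ref{eq:Omega}) with respect to $\vt^2$ has the sign of
$$(1+x)(3x^2-7x+5)-(3x+5g_q)(1-x)^2,$$
which is positive by the same inequalities. This gives the last statement.

The value $\Omega_q(0)$ follows from
$$\int_0^1\frac{x^2\,dx}{1+x}=\log2-\frac12,\qquad \int_0^1\frac{x\,dx}{1+x}=1-\log2 .$$
Finally, substitute $1-x=y/|\vt|$. By dominated convergence, the integral in (\ref{eq:Omega}) divided by $|\vt|$ tends to $\int_0^\infty(4+y^2)^{-1}dy=\pi/4$ as $|\vt|\to\infty$.
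\end{proof}

\end{document}
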